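\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}_\Omega}
\newcommand{\V}{\mathfrak{v}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Second-Order $\Gamma$-limits for the Cahn--Hilliard Functional\\ in Every Dimension and on Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the second-order $\Gamma$-limit of the mass-constrained Cahn--Hilliard functional in every dimension, for continuous potentials, on all $C^1$ domains and all convex domains. It was known for $n\le7$ and $C^{2,\alpha}$ domains. On Lipschitz domains we show that the formula can fail and that the limit need not exist. We also prove a conjecture of Leoni and Murray on symmetric potentials with wells of order $1+q$ when $1/2<q<1$, and disprove it when $q<1/2$.
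\end{abstract}

\section{Introduction}

In \cite{LM1,LM2} Leoni and Murray computed the second-order term in the development by $\Gamma$-convergence of the Cahn--Hilliard functional
\[
F_\e(u):=\int_\Omega W(u)+\e^2|\nabla u|^2\,dx,\qquad u\in H^1(\Omega),
\]
under the constraint
\begin{equation}\label{mass}
\int_\Omega u\,dx=m.
\end{equation}
Their proofs require interfaces that are regular up to the boundary, and so they apply to smooth domains in dimension $n\le7$. Our standing assumptions are weaker. The set $\Omega\subset\R^n$, $n\ge2$, is bounded, open and connected, with Lipschitz boundary. The potential $W:\R\to[0,\infty)$ satisfies, for some $q>0$,
\begin{align}
&W\text{ is continuous},\quad W^{-1}(0)=\{a,b\},\quad a<b,\quad \liminf_{|s|\to\infty}W(s)/|s|>0,\label{W1}\\
&\ell_a:=\lim_{s\to a}\frac{W(s)}{|s-a|^{1+q}}\quad\text{and}\quad\ell_b:=\lim_{s\to b}\frac{W(s)}{|s-b|^{1+q}}\quad\text{exist in }(0,\infty].\label{W2}
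\end{align}
Finally $a|\Omega|<m<b|\Omega|$, where $|\cdot|$ is Lebesgue measure. Since infinite limits are allowed, the case $q=1$ includes quadratic wells, subquadratic wells, and one well of each kind.

Let $\FF^{(1)}_\e(u):=\e^{-1}F_\e(u)$ if $u\in H^1(\Omega)$ satisfies \eqref{mass}, and $\FF^{(1)}_\e(u):=\infty$ for all other $u\in L^1(\Omega)$. The first-order theory \cite{Modica,Sternberg} assigns to $u_E:=a\chi_E+b\chi_{\Omega\setminus E}$ the energy $2c_WP(E)$, where $P(E)=P(E;\Omega)$ is the perimeter in $\Omega$ and $c_W:=\int_a^b\sqrt W\,ds$. This leads to the partition problem
\begin{equation}\label{partition}
\I(\V_m):=\min\{P(E):E\subset\Omega,\ |E|=\V_m\},\qquad \V_m:=\frac{b|\Omega|-m}{b-a}.
\end{equation}
Following Anzellotti and Baldo \cite{AB}, the next term of the development is the $\Gamma$-limit in $L^1(\Omega)$ of $\FF^{(2)}_\e:=\FF^{(2)}_{\e,1}$, where
\[
\FF^{(2)}_{\e,q}:=\frac{\FF^{(1)}_\e-2c_W\I(\V_m)}{\e^{1/q}}.
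\]

On the regular part of the boundary of a minimizer $E$ of \eqref{partition}, the sum of the principal curvatures is a constant $H_E$, taken positive for a ball. Set
\[
\lambda_E:=\frac{2c_WH_E}{b-a},\qquad g(s):=s-a-\frac{b-a}{c_W}\int_a^s\chi_{[a,b]}\sqrt W\,dr,\qquad \gamma_W:=\int_a^b\frac{g}{\sqrt W}\,ds.
\]
We use $\gamma_W$ only when $q\le1$, in which case its integrand is bounded. It vanishes if $W$ is symmetric about $(a+b)/2$. With $\beta_i:=\frac q{1+q}((1+q)\ell_i)^{-1/q}$ for $i=a,b$, so that $\beta_i=0$ if $\ell_i=\infty$, define
\[
\cA(E):=\gamma_W\lambda_EP(E),\qquad \cB_q(E):=\big(\beta_a|E|+\beta_b|\Omega\setminus E|\big)|\lambda_E|^{1+1/q},
\]
and, when $q=1$,
\begin{equation}\label{F2}
\FF^{(2)}(u):=\begin{cases}\cA(E)-\cB_1(E)&\text{if $u=u_E$ and $E$ minimizes \eqref{partition}},\\ \infty&\text{otherwise}.\end{cases}
\end{equation}
To our knowledge, the most general result so far is the following.

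\begin{theorem}[\cite{LM1,LM2}]\label{thm:LM}
Let $2\le n\le7$, $|\Omega|=1$, and $\partial\Omega\in C^{2,\alpha}$. Suppose that $W\in C^2(\R\setminus\{a,b\})$, that $W'$ has exactly three zeros, with $W''<0$ at the middle one, and that $\liminf_{|s|\to\infty}|W'(s)|>0$. Suppose also that, for some $p\in(0,1]$, the limits of $W''(s)|s-a|^{1-p}$ at $a$ and of $W''(s)|s-b|^{1-p}$ at $b$ equal the same positive number, so that \eqref{W2} holds with $q=1$. Then $\FF^{(2)}_\e$ $\Gamma$-converges to $\FF^{(2)}$.
\end{theorem}

In \cite{LM1,LM2} the limit is written using the optimal profile $z$, a constant $c_{\rm sym}$, and a shift $\tau_u$. In their notation $\gamma_W=\int_\R(z-\operatorname{sgn}_{a,b})\,dt+(b-a)c_{\rm sym}/c_W$, and eliminating $\tau_u$ gives \eqref{F2}. For problems with Dirichlet conditions see \cite{DFL,FKL,CS}.

Our aim is to \emph{remove the restriction on the dimension} and to find out how much regularity of $\Omega$ is needed. Let $\omega:[0,\infty)\to[0,1]$ be a continuous nondecreasing function such that
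\begin{equation}\label{omega}
\dist(y+\theta(x-y),\Omega)\le\theta|x-y|\,\omega(|x-y|)\quad\text{for all }x,y\in\overline\Omega,\ \theta\in[0,1].
\end{equation}
We call $\Omega$ \emph{approximately convex} if $\omega$ can be chosen with $\omega(0)=0$, and we then make such a choice. Otherwise we take $\omega\equiv1$, which is always admissible.

Convex domains have $\omega\equiv0$. Every domain that is locally the image of a convex set under a $C^1$ diffeomorphism $\Theta$ is approximately convex. Indeed, if $x=\Theta(x')$ and $y=\Theta(y')$, the distance from $\Theta(y'+\theta(x'-y'))$ to $y+\theta(x-y)$ is at most $\theta|x'-y'|$ times the oscillation of $\nabla\Theta$ on $[x',y']$. This covers all $C^1$ domains, and gives $\omega(t)\le Ct^\alpha$ for $C^{1,\alpha}$ domains.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\Omega$ be approximately convex, and let $W$ satisfy \eqref{W1} and \eqref{W2} with $q=1$. Then $\FF^{(2)}_\e$ $\Gamma$-converges to the functional $\FF^{(2)}$ in \eqref{F2}.
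\end{theorem}

The first-order theory holds on every Lipschitz domain. The next theorem shows that the second-order theory does not.

\begin{theorem}\label{thm:lip}
Let $\Omega$ be Lipschitz, let $W$ satisfy \eqref{W1} and \eqref{W2} with $q=1$, and let $E$ minimize \eqref{partition}. Then
\begin{equation}\label{chain}
\FF^{(2)}(u_E)\le\Gamma\text{-}\liminf_{\e\to0^+}\FF^{(2)}_\e(u_E)\le\Gamma\text{-}\limsup_{\e\to0^+}\FF^{(2)}_\e(u_E)<\infty.
\end{equation}
For $n=2$ and $W(s)=(1-s^2)^2$, the first inequality can be strict on a polygon, and the second can be strict on a Lipschitz domain.
\end{theorem}

If $W$ is symmetric and $q<1$, then $\FF^{(2)}_\e$ has $\Gamma$-limit zero at every minimizer. Leoni and Murray conjectured in the introduction of \cite{LM1} that $\FF^{(2)}_{\e,q}$ is then the correct rescaling, and left its $\Gamma$-limit open. We find a threshold at $q=1/2$. The same formula governs degenerate wells, on every Lipschitz domain.

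\begin{theorem}\label{thm:q}
Let $n\ge2$ and let $W$ satisfy \eqref{W1} and \eqref{W2}. Assume that either $q>1$, or
\begin{equation}\label{subq}
1/2<q<1,\qquad \ell_a,\ell_b<\infty,\qquad\gamma_W=0.
\end{equation}
In the second case assume also that $\omega(t)=o(t^{1/q-1})$ as $t\to0^+$, which holds if $\Omega$ is convex or $C^{1,1}$. Then the $\Gamma$-limit of $\FF^{(2)}_{\e,q}$ exists. It equals $-\cB_q(E)$ at $u_E$ if $E$ minimizes \eqref{partition}, and $\infty$ elsewhere.

This conclusion fails in a ball for every symmetric $W$ with $q\le1/2$. If $q<1/2$, the $\Gamma$-limit at a half-ball is $-\infty$.
\end{theorem}

We do not compute the extra energy at a reentrant corner, nor the limit at the correct scale when $q\le1/2$.

The lower bound uses neither rearrangements nor Euler--Lagrange equations. We apply the coarea argument of \cite{Modica} to a perturbed potential, together with an isoperimetric inequality localized near $E$. The idea of localizing comes from \cite{MR,LM2}. For the upper bound we estimate the area of the surfaces parallel to $\partial E$. In the interior this is the argument of Heintze and Karcher \cite{HK}, combined with Gromov's observation \cite{Gromov} that nearest points are regular. For convex domains such estimates also follow from \cite{APPS}. The main work is to control the contribution of a nonconvex boundary, which we do without boundary regularity theory. Both bounds are proved for local minimizers, the setting of the slow motion results in \cite{MR,LM2}.

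\section{Localized Isoperimetric Inequalities}\label{sec:iso}

In Sections \ref{sec:iso}--\ref{sec:energy} we fix a \emph{volume-constrained local perimeter minimizer} $E\subset\Omega$ with $|E|=\V_m$. This means that $P(E)<\infty$ and that $P(E)\le P(G)$ whenever $|G|=|E|$ and $|G\sd E|$ is sufficiently small. We write
\[
P_0:=P(E)>0,\qquad H:=H_E,\qquad\lambda:=\lambda_E,\qquad\Sigma:=\overline{\Omega\cap\partial^*E}.
\]
Competitors $G$ are measurable subsets of $\Omega$. The positive constants $c,C$ may change from line to line and do not depend on $\e$. By \cite[Theorem 17.20]{Maggi},
\begin{equation}\label{firstvar}
\int_{\partial^*E}\dv_EX\,d\HH=H\int_E\dv X\,dx\quad\text{for all }X\in C_c^\infty(\Omega;\R^n),
\end{equation}
where $\dv_EX:=\dv X-\nu_E\cdot(\nabla X)\nu_E$ and $\nu_E$ is the outer normal.

Our first proposition takes the place of the analysis of the local isoperimetric function in \cite[Section 2]{LM2}.

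\begin{proposition}\label{prop:slope}
For every $\eta>0$ there is $r>0$ such that, whenever $|G\sd E|<r$,
\[
P(G)\ge P_0+H(|G|-|E|)-\eta\big||G|-|E|\big|.
\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails for sets $G_j$ with $|G_j\sd E|\to0$, and put $\rho_j:=|G_j|-|E|$. Then $P(G_j)\to P_0$ by lower semicontinuity. Fix $X\in C^\infty_c(\Omega;\R^n)$ with $\int_E\dv X\,dx=1$ and let $\Psi_\tau:=\mathrm{id}+\tau X$. Uniformly in $j$ we have $|\Psi_\tau(G_j)\sd G_j|\le C|\tau|$ and
\begin{align*}
|\Psi_\tau(G_j)|&=|G_j|+\tau\int_{G_j}\dv X\,dx+O(\tau^2),\\
P(\Psi_\tau(G_j))&=P(G_j)+\tau\int_{\partial^*G_j}\dv_{G_j}X\,d\HH+O(\tau^2);
\end{align*}
see \cite[Chapter 17]{Maggi}. The first integral tends to $1$. The second tends to $H$, by Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} and \eqref{firstvar}. Hence $|\Psi_{\tau_j}(G_j)|=|E|$ for some $\tau_j=-(1+o(1))\rho_j$. Local minimality gives $P_0\le P(G_j)-(H+o(1))\rho_j$, contrary to the choice of $G_j$.
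\end{proof}

Consequently we can fix $r_0,\Lambda>0$ such that
\begin{align}
P(G)&\ge P_0-\Lambda\big||G|-|E|\big|&&\text{if }|G\sd E|<r_0,\label{Lvol}\\
P(G)&\ge P_0-\Lambda|G\sd E|&&\text{for all }G.\label{Lmin}
\end{align}
A set $G'$ with $P(G')\le P(G)+\Lambda|G\sd G'|$ for all $G$ is called a \emph{$\Lambda$-minimizer}. Both $E$ and $\Omega\setminus E$ are $\Lambda$-minimizers. We will use three classical interior results, valid in every dimension; see \cite{GMT}, \cite[Chapters 21 and 26--28]{Maggi}, and \cite[Theorem 36.5]{Simon}.

\begin{itemize}
\item[(R1)] The \emph{regular set} $\Omega\cap\partial^*E$ is a smooth hypersurface, relatively open in $\Sigma$, whose principal curvatures have sum $H$. The rest of $\Omega\cap\Sigma$ is $\HH$-null.
\item[(R2)] If $y\in\Omega\cap\Sigma$ lies on the boundary of an open ball disjoint from $\Sigma$, then $y$ is regular. Indeed, a tangent cone at $y$ is area-minimizing and lies in a half-space, so it is a hyperplane.
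\item[(R3)] Given a regular point, there are $r_1>0$ and, in suitable coordinates centered at that point, a cylinder $D\times(-r,r)\Subset\Omega$ with the following property. Every $2\Lambda$-minimizer $G$ with $|G\sd E|<r_1$ agrees in the cylinder with the subgraph of a function $f_G$ with $|f_G|\le r/2$. The functions $f_G$ are bounded in $C^{1,1/4}(\overline D)$, and $f_G\to f_E$ in $C^1(\overline D)$ as $|G\sd E|\to0$.
\end{itemize}
After a change on a null set, $E$ is a union of components of $\Omega\setminus\Sigma$.

In case \eqref{subq} we need a smaller error than that of Proposition \ref{prop:slope}. We obtain it by allowing the slope to move. The proof uses a penalization in the spirit of \cite{CL}.

\begin{proposition}\label{prop:common}
Let $0<\alpha<1$, and let the sets $G^\e$ satisfy
\[
|G^\e\sd E|\to0,\qquad P(G^\e)\le P_0+C\e,\qquad\big||G^\e|-|E|\big|\le C\e.
\]
Then there are numbers $H_\e\to H$ such that, for small $\e$ and all $G$,
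\begin{equation}\label{common}
P(G)\ge P_0+H_\e(|G|-|E|)-C(\e+|G\sd G^\e|)^{1+\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first consider $2\Lambda$-minimizers $G,G'$ as in (R3), with $r_1\le r_0$ small. Let $V(p):=p/\sqrt{1+|p|^2}$. Varying the graph shows that $|\dv V(\nabla f_G)|\le2\Lambda$ in the sense of distributions. By difference quotients and the interior $L^p$ theory \cite[Chapter 9]{GT}, the functions $f_G$ are bounded in $W^{2,p}_{\rm loc}(D)$ for each $p<\infty$.

Fix $0\le\zeta\in C_c^\infty(D)$ with $\int\zeta=1$ and set
\[
\mathsf H(G):=\int_DV(\nabla f_G)\cdot\nabla\zeta\,dx'.
\]
Then $|\mathsf H(G)|\le2\Lambda$, and $\mathsf H(G)\to\mathsf H(E)=H$ as $|G\sd E|\to0$. Replacing $f_G$ by $f_G+(|E|-|G|)\zeta$ produces a set of volume $|E|$ close to $E$. By local minimality and Taylor's formula,
\begin{equation}\label{graphfix}
P(G)\ge P_0+\mathsf H(G)(|G|-|E|)-C(|G|-|E|)^2.
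\end{equation}
The symmetric matrix $M:=\int_0^1\nabla V(\theta\nabla f_G+(1-\theta)\nabla f_{G'})\,d\theta$ is bounded in $W^{1,p}_{\rm loc}(D)$. Taking $p=1/(1-\alpha)$, we get
\begin{equation}\label{holder}
|\mathsf H(G)-\mathsf H(G')|=\Big|\int_D(f_G-f_{G'})\dv(M\nabla\zeta)\,dx'\Big|\le C\|f_G-f_{G'}\|_{L^{1/\alpha}}\le C|G\sd G'|^\alpha.
\end{equation}

\textbf{Step 2.} For arbitrary $G$, let $\hat G$ minimize $P(\cdot)+2\Lambda|\cdot\sd\,G|$. It exists by $BV$ compactness, and it is a $2\Lambda$-minimizer by the triangle inequality. Comparison with $E$ and \eqref{Lmin} give $|\hat G\sd G|\le3|G\sd E|$, so $|\hat G\sd E|\le4|G\sd E|$. If $|G\sd E|<r_1/4$, comparison with $G$ and \eqref{Lvol} give
\begin{equation}\label{penal}
\Lambda|\hat G\sd G|\le P(G)-P_0+\Lambda\big||G|-|E|\big|.
\end{equation}
In particular $|\hat G^\e\sd G^\e|\le C\e$, and $H_\e:=\mathsf H(\hat G^\e)\to H$.

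Put $t:=\e+|G\sd G^\e|$, so that $||G|-|E||\le Ct$. If $|G\sd E|\ge r_1/4$, then $t\ge r_1/8$ for small $\e$, and \eqref{common} holds with $C$ large. It also holds if $P(G)\ge P_0+2\Lambda||G|-|E||$. In the remaining case \eqref{penal} gives $|\hat G\sd G|\le Ct$, and hence $|\hat G\sd\hat G^\e|\le Ct$. By \eqref{graphfix} and the bound $|\mathsf H(\hat G)|\le2\Lambda$,
\[
P(G)\ge P(\hat G)+2\Lambda|\hat G\sd G|\ge P_0+\mathsf H(\hat G)(|G|-|E|)-Ct^2.
\]
Since $|\mathsf H(\hat G)-H_\e|\le Ct^\alpha$ by \eqref{holder}, this proves \eqref{common}.
\end{proof}

\section{Parallel Surfaces}

For $x\in\Omega$ let $d(x):=-\dist(x,\Sigma)$ if $x\in E$, and $d(x):=\dist(x,\Sigma)$ otherwise. Then $d$ is locally Lipschitz, $|\nabla d|=1$ a.e., and $d$ is smooth near every regular point. Set $A(t):=\HH(\{x\in\Omega:d(x)=t\})$.

\begin{proposition}\label{prop:tube}
For all small $|t|$,
\begin{equation}\label{area}
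A(t)\le P_0(1+Ht)+C|t|\big(|t|+\omega(3|t|)\big),
\end{equation}
and
\begin{equation}\label{volume}
|\{d<t\}|=|E|+P_0t+O(t^2).
\end{equation}
\end{proposition}

The proof needs two lemmas. The first bounds the size of $\Sigma$ near $\partial\Omega$.

\begin{lemma}\label{lem:cover}
For $y\in\Sigma$ and small $r$, both $E$ and $\Omega\setminus E$ have measure at least $cr^n$ in $B_r(y)$. For small $t>0$, the set $\Sigma_t:=\{y\in\Sigma:\dist(y,\partial\Omega)\le t\}$ can be covered by at most $Ct^{2-n}$ balls of radius $2t$.
\end{lemma}

\begin{proof}
Let $v(r):=|E\cap B_r(y)|>0$. Taking $G=E\setminus B_r(y)$ in \eqref{Lmin} gives $P(E;\Omega\cap B_r(y))\le v'+\Lambda v$ for a.e.\ $r$. By the relative isoperimetric inequality in $\Omega$,
\[
cv^{1-1/n}\le P(E\cap B_r(y))\le2v'+\Lambda v
\]
for a.e.\ small $r$, and so $v(r)\ge cr^n$. The same argument applies to $\Omega\setminus E$. The relative isoperimetric inequality in balls and half-balls, transferred by bi-Lipschitz charts, now yields
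\begin{equation}\label{density}
P(E;\Omega\cap B_r(y))\ge cr^{n-1}.
\end{equation}

Next let $U$ be an open set in which $\Omega=\{x_n>f(x')\}$ with $f$ Lipschitz, and let $U'\Subset U$. Choose $0\le\varphi\in C_c^\infty(U)$ equal to $1$ near $\overline{U'}$. For small $t>0$ the diffeomorphism $\Psi:=\mathrm{id}+t\varphi e_n$ maps $\Omega$ into itself, and $\Psi(\Omega)$ does not meet $U'\cap\{x_n\le f(x')+t\}$. The set $G:=\Omega\cap\Psi^{-1}(E)$ satisfies $P(G)\le(1+Ct)P(E;\Psi(\Omega))$. Also $|G\sd E|\le Ct$, because $E$ has finite perimeter in $\R^n$. Thus \eqref{Lmin} gives $P(E;\Omega\setminus\Psi(\Omega))\le Ct$. Using finitely many charts, we obtain
\[
P(E;\{x\in\Omega:\dist(x,\partial\Omega)<2t\})\le Ct.
\]
By \eqref{density}, a maximal disjoint family of balls of radius $t$ centered in $\Sigma_t$ has at most $Ct^{2-n}$ members. The doubled balls cover $\Sigma_t$.
\end{proof}

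The second lemma shows that a shortest segment to $\Sigma$ can meet $\partial\Omega$ only by running almost along it.

\begin{lemma}\label{lem:rays}
Assume that $\omega(0)=0$. Let $x\in\Omega$ and $y\in\Sigma$ satisfy $t:=|x-y|=\dist(x,\Sigma)>0$. If $[x,y]\not\subset\Omega$, then $\dist(z,\partial\Omega)\le4t\omega(3t)$ for every $z\in[x,y]$.
\end{lemma}

\begin{proof}
For $z\notin\Omega$ this follows from \eqref{omega}. Suppose that $z\in[x,y]\cap\Omega$ and $r:=\dist(z,\partial\Omega)>4t\omega(3t)$. Note that $r\le t$, since the segment meets $\partial\Omega$.

\textbf{Step 1.} We show that $y\in\partial\Omega$ and describe $E$ near $y$. If $\partial\Omega$ is differentiable at $p$, with outer normal $\nu$, then letting $\theta\to0$ in \eqref{omega} gives
\begin{equation}\label{normal}
(p'-p)\cdot\nu\le|p'-p|\,\omega(|p'-p|)\quad\text{for all }p'\in\overline\Omega.
\end{equation}
By approximation, every $p\in\partial\Omega$ admits a unit vector $\nu$ satisfying \eqref{normal}. We call any such vector a normal at $p$. Choosing $p'=z+r\nu$, we find that for every $p\in\partial\Omega\cap B_{2t}(z)$ and every normal $\nu$ at $p$,
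\begin{equation}\label{star}
(p-z)\cdot\nu\ge c_0:=r-3t\omega(3t)>t\omega(3t).
\end{equation}
Let $p'\in\overline\Omega$ with $|p'-z|\le t$. If some $p\in[z,p')$ belonged to $\partial\Omega$, then $p'-p$ would be a positive multiple of $p-z$. Then \eqref{normal} would give $(p-z)\cdot\nu\le t\omega(t)$, contradicting \eqref{star}. Hence $[z,p')\subset\Omega$.

Taking $p'=x$ and $p'=y$ shows that $[x,y)\subset\Omega$, so $y\in\partial\Omega$. Moreover, with $R:=|z-y|$, the set $\Omega\cap B_R(z)$ is connected. It lies in $B_t(x)$, so it does not meet $\Sigma$. Exchanging $E$ and its complement if necessary, we may assume that $E\cap B_R(z)=\emptyset$.

Translate so that $y=0$. Let $e:=z/R$ and let $-\xi$ be a normal at $0$. Then
\begin{equation}\label{wedge}
p\cdot e\le\frac{|p|^2}{2R},\qquad p\cdot\xi\ge-|p|\,\omega(|p|)\qquad\text{for all }p\in\overline E.
\end{equation}
By \eqref{star}, $e\cdot\xi>0$ and
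\begin{equation}\label{oblique}
e\cdot\nu_\Omega\le-\frac{c_0}{2R}\quad\text{$\HH$-a.e.\ on $\partial\Omega$ near $0$}.
\end{equation}
If $e=\xi$, then \eqref{wedge} gives $|E\cap B_\varrho|=o(\varrho^n)$, contradicting Lemma \ref{lem:cover}. Thus $0<e\cdot\xi<1$.

\textbf{Step 2.} We construct a barrier. Fix $\mu>0$ with $(n-1)\mu<1-(e\cdot\xi)^2$, and let
\[
f(p):=p\cdot e-\theta\Big(p\cdot\xi-\frac12(p\cdot\xi)^2+\frac\mu2|p|^2\Big),\qquad N:=\frac{\nabla f}{|\nabla f|}.
\]
On $\overline{B_1}$ we have $N=e+O(\theta)$ and
\[
|\nabla f|\dv N=\theta\big(1-(N\cdot\xi)^2-(n-1)\mu\big).
\]
Fix $\theta>0$ so small that $\dv N\ge c_1>0$ and $|N-e|\le c_0/(2R)$ on $\overline{B_1}$. Observe that $f(p)\le-\theta\mu/8$ if $1/2\le|p|\le1$ and $p\cdot e\le0\le p\cdot\xi$.

Let $E':=E/\varrho$ and $\Omega':=\Omega/\varrho$, with $\varrho>0$ small. By \eqref{wedge}, $f<-\theta\mu/16$ on $\overline{E'}\cap\{1/2\le|p|\le1\}$. By \eqref{oblique}, $N\cdot\nu_{\Omega'}\le0$ a.e.\ on $\partial\Omega'\cap B_1$. For $-\theta\mu/16<s<0$, the set $S:=E'\cap B_1\cap\{f>s\}$ is contained in $B_{1/2}$, and $|S|>0$ because $f(0)=0$.

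For a.e.\ such $s$, the reduced boundary of $S$ has three parts. One lies in $\Omega'\cap\partial^*E'$, one lies in $\{f=s\}$ and has outer normal $-N$, and one lies in $\partial\Omega'$ and has outer normal $\nu_{\Omega'}$. The divergence theorem and the rescaled form of \eqref{Lmin} give
\begin{align*}
c_1|S|&\le P(E';\Omega'\cap B_1\cap\{f>s\})-\HH(E'\cap B_1\cap\{f=s\})\\
&=P(E';\Omega')-P(E'\setminus S;\Omega')\le\Lambda\varrho|S|.
\end{align*}
This is a contradiction when $\varrho<c_1/\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
By (R1), $A(0)=P_0$. We prove \eqref{area} for $t>0$; for $t<0$ one passes to the complement of $E$.

Suppose that $d(x)=t$ and that some nearest point $y\in\Sigma$ satisfies $[x,y]\subset\Omega$. By (R2), $y$ is regular. Since $[x,y)$ lies in one component of $\Omega\setminus\Sigma$, we have $x=y+t\nu_E(y)$. Since $B_t(x)\cap\Sigma=\emptyset$, the principal curvatures at $y$ satisfy $1+t\kappa_i\ge0$. The Jacobian of $\mathrm{id}+t\nu_E$ at $y$ is therefore
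\[
\prod_{i=1}^{n-1}(1+t\kappa_i)\le\Big(1+\frac{Ht}{n-1}\Big)^{n-1}\le1+Ht+Ct^2.
\]
By the area formula, these points $x$ contribute at most $P_0(1+Ht)+Ct^2$ to $A(t)$.

Let $Z$ be the rest of $\{d=t\}$, and choose a nearest point $y(x)\in\Sigma$ for each $x\in Z$. Then $y(x)\in\Sigma_t$, and $[x,y(x)]$ is contained in
\[
K:=\{z\in\R^n:\dist(z,\Sigma_t)\le t,\ \dist(z,\partial\Omega)\le4t\omega(3t)\}.
\]
This is Lemma \ref{lem:rays} if $\omega(0)=0$, and is immediate if $\omega\equiv1$. By Lemma \ref{lem:cover}, $K$ is covered by $Ct^{2-n}$ balls of radius $3t$. As $\partial\Omega$ is Lipschitz, $K$ has measure at most $Ct^n\omega(3t)$ in each of them. Hence $|K|\le Ct^2\omega(3t)$.

We pass from volume to area by an argument of Kneser \cite{Kneser}. For $t/2\le s\le t$, the map $T_s(x):=y(x)+\frac st(x-y(x))$ sends $Z$ into $K\cap\{\dist(\cdot,\Sigma)=s\}$. Nearest points satisfy $(y(x)-y(x'))\cdot(x-x')\ge0$, so $|T_s(x)-T_s(x')|\ge|x-x'|/2$. By the coarea formula,
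\[
\frac t2\,\HH(Z)\le2^{n-1}\int_{t/2}^t\HH(K\cap\{\dist(\cdot,\Sigma)=s\})\,ds\le2^{n-1}|K|.
\]
This proves \eqref{area}.

In particular $|\{d<t\}\sd E|\le C|t|$, so \eqref{Lmin} gives $A(t)\ge P(\{d<t\})\ge P_0-C|t|$. Thus $|A(t)-P_0|\le C|t|$, and integration yields \eqref{volume}.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

Let $\bar s:=(a+b)/2$ and $\delta(s):=\min\{|s-a|,|s-b|\}$. By \eqref{W1} and \eqref{W2},
\begin{equation}\label{basicW}
W\ge c\min\{\delta,\delta^{1+q}\}\ \text{ and }\ |g|\le C\delta\ \text{ on }\R,\qquad |g|/\delta\to1\ \text{ at $a$ and $b$}.
\end{equation}
We will compare the energy with
\[
\mathcal E_\e:=2c_WP_0+\e\cA(E)-\e^{1/q}\cB_q(E),
\]
where \emph{the middle term is omitted if $q>1$}.

Given $u$, write $G_s:=\{u\le s\}$ and $\rho(s):=|G_s|-|E|$. The lower bound rests on the following inequality, in which $k^\pm:=\max\{\pm k,0\}$.

\begin{lemma}\label{lem:calib}
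Let $u\in H^1(\Omega)$ satisfy \eqref{mass} and $F_\e(u)<\infty$. Then
\begin{equation}\label{rhoL1}
(b-a)|\rho(\bar s)|\le\int_\Omega\delta(u)\,dx,\qquad\int_a^b|\rho|\,ds\le2\int_\Omega\delta(u)\,dx.
\end{equation}
Let $\bar H\in\R$, let $h$ be continuous with $0\le h\le C(\delta+\sqrt W)$, and set
\[
\bar\lambda:=\frac{2c_W\bar H}{b-a},\qquad k:=W+\e\bar\lambda g-\e h,\qquad\phi:=\chi_{[a,b]}\sqrt{k^+}.
\]
Then
\begin{equation}\label{calib}
\frac{F_\e(u)}\e\ge2P_0\int_a^b\phi\,ds+\int_\Omega h(u)\,dx-\frac1\e\int_\Omega k^-(u)\,dx+2\mathcal R,
\end{equation}
where
\[
\mathcal R:=\int_a^b\Big[\phi\,\big(P(G_s)-P_0-\bar H\rho\big)+\bar H(\phi-\sqrt W)\rho\Big]ds.
\]
\end{lemma}

\begin{proof}
We have $|u-u_{G_{\bar s}}|=\delta(u)$, and \eqref{mass} gives $\int_\Omega(u-u_{G_{\bar s}})\,dx=(b-a)\rho(\bar s)$. By Fubini's theorem, $\int_a^b|\rho(s)-\rho(\bar s)|\,ds\le\int_\Omega\delta(u)\,dx$. This proves \eqref{rhoL1}.

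Since $\int_\Omega(u-a)\,dx=(b-a)|\Omega\setminus E|$, Fubini's theorem also gives
\begin{equation}\label{identity}
\int_a^b\sqrt W\rho\,ds=c_W|\Omega\setminus E|-\int_\Omega\int_a^{u(x)}\chi_{[a,b]}\sqrt W\,ds\,dx=\frac{c_W}{b-a}\int_\Omega g(u)\,dx.
\end{equation}
Next, $\e^2|\nabla u|^2\ge2\e\phi(u)|\nabla u|-\phi(u)^2$ and $W-\phi^2\ge W-k^+=\e h-\e\bar\lambda g-k^-$. By the coarea formula,
\[
\frac{F_\e(u)}\e\ge2\int_a^b\phi(s)P(G_s)\,ds+\int_\Omega\Big(h-\bar\lambda g-\frac{k^-}\e\Big)(u)\,dx.
\]
By \eqref{identity}, $\bar\lambda\int_\Omega g(u)\,dx=2\bar H\int_a^b\sqrt W\rho\,ds$, and \eqref{calib} follows.
\end{proof}

We will often use the elementary bound
\begin{equation}\label{sqrt}
|\phi-\sqrt W|\le\min\big\{|k-W|^{1/2},\,|k-W|/\sqrt W\big\}\quad\text{on }(a,b).
\end{equation}

\begin{theorem}\label{thm:lower}
Assume that $q\ge1$ or that \eqref{subq} holds. If $u_\e\to u_E$ in $L^1(\Omega)$, then
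\[
\FF^{(1)}_\e(u_\e)\ge\mathcal E_\e-o(\e^{1/q}).
\]
\end{theorem}

\begin{proof}
We may assume that $\FF^{(1)}_\e(u_\e)<\infty$, and we apply Lemma \ref{lem:calib} to $u=u_\e$.

\textbf{Step 1.} We estimate the last two terms of \eqref{calib}. For $a<s<b$,
\begin{equation}\label{levels}
|G_s\sd E|\le\frac{\|u_\e-u_E\|_{L^1}}{\delta(s)},\qquad|G_s\sd E|\le|\rho(s)|+2|G_{\bar s}\sd E|,
\end{equation}
the second inequality because the sets $G_s$ are nested. Thus, for small $\e$ and each $s$, either $|\rho(s)|\ge r_0/2$ or \eqref{Lvol} applies to $G_s$. Together with Proposition \ref{prop:slope}, this gives
\begin{equation}\label{theta}
P(G_s)-P_0-H\rho(s)\ge-\vartheta_\e(s)|\rho(s)|,
\end{equation}
where $0\le\vartheta_\e\le C$ and $\vartheta_\e\to0$ locally uniformly in $(a,b)$.

Take $\bar H=H$ and $h$ independent of $\e$. Then $\phi\to\sqrt W$ uniformly on $[a,b]$. As $W(a)=W(b)=0$, also $\phi\vartheta_\e\to0$ uniformly. Hence, by \eqref{rhoL1},
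\begin{equation}\label{R}
\mathcal R\ge-o(1)\int_\Omega\delta(u_\e)\,dx.
\end{equation}

Now let $h=\eta\delta$ with $\eta\ge0$, and allow $\bar H$ to depend on $\e$, with $\bar H\to H$. By \eqref{basicW}, $k$ is negative only where $\delta\le C\e^{1/q}$. Fix $0<\ell<\ell_a$ and $\mu>|\lambda|+\eta$. Near $a$ and for small $\e$,
\[
k\ge\ell\delta^{1+q}-\e\mu\delta\ge-\frac q{1+q}((1+q)\ell)^{-1/q}(\e\mu)^{1+1/q},
\]
and similarly near $b$. Since $|G_{\bar s}|\to|E|$, we conclude that
\begin{equation}\label{bulk}
\frac1\e\int_\Omega k^-(u_\e)\,dx\le\e^{1/q}\big(\beta_a|E|+\beta_b|\Omega\setminus E|\big)(|\lambda|+\eta)^{1+1/q}+o(\e^{1/q}).
\end{equation}

\textbf{Step 2.} Let $q\ge1$. Take $\bar H=H$ and $h=\eta\delta$ with $\eta>0$. By \eqref{R}, the term $\int_\Omega h(u_\e)\,dx$ absorbs $2\mathcal R$ for small $\e$, and so
\begin{equation}\label{absorbed}
\FF^{(1)}_\e(u_\e)\ge2P_0\int_a^b\phi\,ds-\frac1\e\int_\Omega k^-(u_\e)\,dx.
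\end{equation}
If $q=1$, then $|\phi-\sqrt W|\le C\e$ by \eqref{sqrt}, and dominated convergence gives
\[
2\int_a^b\phi\,ds=2c_W+\e\lambda\gamma_W-\e\eta\int_a^b\frac\delta{\sqrt W}\,ds+o(\e).
\]
If $q>1$, then $|\phi-\sqrt W|\le C\min\{(\e\delta)^{1/2},\e\delta^{(1-q)/2}\}\le C\e^{(1+q)/(2q)}$, so $\int_a^b\phi\,ds=c_W+o(\e^{1/q})$. In both cases we insert this and \eqref{bulk} into \eqref{absorbed}, and let first $\e$ and then $\eta$ tend to zero.

\textbf{Step 3.} Assume \eqref{subq}. Since $\mathcal E_\e\le2c_WP_0$, we need only consider those $\e$ for which $\FF^{(1)}_\e(u_\e)\le2c_WP_0$. We first derive a priori bounds.

Take $\bar H=H$ and $h=\delta+\sqrt W$. Then $k\ge\frac12W-C\e\delta-\frac12\e^2\ge-C\e^2$ on $\R$, and $|\phi-\sqrt W|\le C\e$ on $[a,b]$. By \eqref{calib} and \eqref{R},
\[
\int_\Omega\delta(u_\e)+\sqrt{W(u_\e)}\,dx\le C\e.
\]
Hence $|\rho(\bar s)|+\int_a^b|\rho|\,ds\le C\e$ by \eqref{rhoL1}. As $W$ is comparable to $\delta^{1+q}$ on $[a,b]$, Chebyshev's inequality gives $|\rho(s)-\rho(\bar s)|\le C\e/\sqrt{W(s)}$. Therefore
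\begin{equation}\label{rhopoint}
T(s):=\e+|\rho(s)|\le C\min\big\{1,\e/\sqrt{W(s)}\big\},\qquad a<s<b.
\end{equation}
By \eqref{theta}, the function $P(G_s)-P_0+C|\rho(s)|$ is nonnegative. Its integral against $\sqrt W\,ds$ is at most $C\e$, because $2\int_a^b\sqrt WP(G_s)\,ds\le\FF^{(1)}_\e(u_\e)$. So there is $s_\e\in(a,b)$ with $\delta(s_\e)\ge(b-a)/4$ and $P(G_{s_\e})\le P_0+C\e$. By \eqref{levels} and \eqref{rhopoint}, Proposition \ref{prop:common} applies with $G^\e=G_{s_\e}$. Choosing $\alpha\in(1/q-1,1)$, we obtain $H_\e\to H$ with
\[
P(G_s)-P_0-H_\e\rho(s)\ge-CT(s)^{1+\alpha}.
\]

\textbf{Step 4.} We apply \eqref{calib} again, now with $\bar H=H_\e$ and $h=0$. By \eqref{sqrt} and \eqref{rhopoint},
\[
-\mathcal R\le C\int_a^b\Big(\sqrt W\,T^{1+\alpha}+|\phi-\sqrt W|\,T\Big)ds\le C\int_a^b\Big(\frac{\e^{1+\alpha}}{W^{\alpha/2}}+\frac{\e^2\delta}W\Big)ds\le C\e^{1+\alpha}.
\]
Moreover $|\sqrt{(1+x)^+}-1-x/2|\le x^2$ for all $x\in\R$. Since $\gamma_W=0$, this gives
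\[
\Big|\int_a^b\phi\,ds-c_W\Big|\le C\e^2\int_a^b\frac{\delta^2}{W^{3/2}}\,ds\le C\e^2.
\]
All these integrals converge because $q<1$. Both errors are $o(\e^{1/q})$, and \eqref{bulk} with $\eta=0$ completes the proof.
\end{proof}

We turn to the recovery sequence. The condition on $\omega$ below holds automatically if $q>1$, and means that $\omega(0)=0$ if $q=1$.

\begin{theorem}\label{thm:upper}
Let $q>1/2$ and $\omega(t)=o(t^{1/q-1})$ as $t\to0^+$. Then there are $u_\e\to u_E$ in $L^1(\Omega)$ with
\[
\FF^{(1)}_\e(u_\e)\le\mathcal E_\e+o(\e^{1/q}).
\]
If $q=1$ and $\omega\equiv1$, the same holds with $O(\e)$ in place of $o(\e)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We construct the profile. Let $\sigma:=\e^{1/q}$, so that $\sigma^{1+q}=\e\sigma$. Let $\mu_a$ minimize $\mu\mapsto\ell_a|\mu|^{1+q}+\lambda\mu$, with $\mu_a:=0$ if $\ell_a=\infty$, and put $a_\e:=a+\mu_a\sigma$. Then $W\le C\e\sigma$ between $a$ and $a_\e$, and
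\begin{equation}\label{wells}
\e^{-1}W(a_\e)+\lambda(a_\e-a)=-\sigma\beta_a|\lambda|^{1+1/q}+o(\sigma).
\end{equation}
Define $b_\e$ in the same way. On $J:=[a_\e,b_\e]$ let $\psi:=\max\{W,\e\sigma\}^{1/2}$. Since $\psi=\sqrt W$ except where $\delta\le C\sigma$,
\begin{equation}\label{psi}
\int_\R\big|\chi_J\psi-\chi_{[a,b]}\sqrt W\big|\,ds\le C\sigma\sqrt{\e\sigma}=o(\sigma).
\end{equation}
Define $t_\e:J\to\R$ by
\[
t_\e'=\e/\psi,\qquad\int_Jt_\e\,ds=0.
\]
With $\hat\delta:=\max\{\delta,\sigma\}$ we have $\psi\ge c\hat\delta^{(1+q)/2}$ and $\int_J\hat\delta^{-1/2}\,ds\le C$. Also $\hat\delta\ge c\hat\delta(s)$ between $s$ and $\bar s$. Hence
\[
|t_\e(s)-t_\e(\bar s)|\le C\e\hat\delta(s)^{-q/2}\le C\sqrt\e,\qquad\int_J|t_\e-t_\e(\bar s)|^{1/q}\,ds\le C\sigma.
\]
As $t_\e$ has mean zero, $|t_\e|\le C\sqrt\e$. If $q\le1$ we also get $|t_\e(\bar s)|\le C\e$, so $\int_J|t_\e|^{1/q}\,ds\le C\sigma$. If $q>1$ we get $\int_J|t_\e-t_\e(\bar s)|\,ds=o(\sigma)$, so $\int_J|t_\e|\,ds=o(\sigma)$. In both cases the hypotheses on $q$ and $\omega$ imply
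\begin{equation}\label{moment}
\int_J|t_\e|\big(|t_\e|+\omega(3|t_\e|)\big)\,ds=o(\sigma).
\end{equation}

If $q>1$, then $\int_J\psi t_\e\,ds=o(\sigma)$. If $q\le1$, we use \eqref{psi} and the identity $\chi_{[a,b]}\sqrt W=\frac{c_W}{b-a}(1-g')$, and integrate by parts. Since $|g|\le C\sigma$ at the endpoints of $J$,
\begin{equation}\label{firstmoment}
\int_J\psi t_\e\,ds=\frac{c_W\e}{b-a}\int_J\frac g\psi\,ds+o(\sigma)=\frac{c_W\e}{b-a}\gamma_W+o(\sigma).
\end{equation}
The last equality holds because $\chi_Jg/\psi$ and $\chi_{[a,b]}g/\sqrt W$ are uniformly bounded and agree outside a set of measure $O(\sigma)$.

\textbf{Step 2.} Let $U_\e$ be the inverse of $t_\e$, extended to $\R$ by the constants $a_\e$ and $b_\e$, and set $w_\e:=U_\e\circ d$. Then $w_\e\in H^1(\Omega)$ and $w_\e\to u_E$ in $L^1(\Omega)$. Where $a_\e<w_\e<b_\e$ we have $\e^2|\nabla w_\e|^2=\psi(w_\e)^2\ge W(w_\e)$ a.e. By the coarea formula,
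\[
\frac{F_\e(w_\e)}\e\le2\int_J\psi\,A(t_\e)\,ds+\frac{W(a_\e)|E|+W(b_\e)|\Omega\setminus E|}\e.
\]
By \eqref{area}, \eqref{psi} and \eqref{moment}, the first term on the right is at most
\[
2c_WP_0+2HP_0\int_J\psi t_\e\,ds+o(\sigma).
\]
Next, $\int_\Omega w_\e\,dx=b_\e|\Omega|-\int_J|\{d<t_\e(s)\}|\,ds$. Thus \eqref{volume} and \eqref{moment} give
\[
M_\e:=\int_\Omega w_\e\,dx-m=(a_\e-a)|E|+(b_\e-b)|\Omega\setminus E|+o(\sigma)=O(\sigma).
\]
Combining these estimates with \eqref{wells} and, if $q\le1$, with \eqref{firstmoment}, we obtain
\begin{equation}\label{lagr}
\e^{-1}F_\e(w_\e)+\lambda M_\e\le\mathcal E_\e+o(\sigma).
\end{equation}

\textbf{Step 3.} We restore the mass by an inner variation, computed as in \cite{LuMo}. Let $B\Subset\Omega$ be a ball centered at a regular point, so small that $d$ is smooth near $\overline B$. Choose $X\in C_c^\infty(B;\R^n)$ with $\int_E\dv X\,dx=1$, and let $w_{\e,\tau}:=w_\e\circ(\mathrm{id}+\tau X)^{-1}$. A change of variables gives, uniformly in $\e$,
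\[
\int_\Omega w_{\e,\tau}\,dx=m+M_\e+\tau\int_\Omega w_\e\dv X\,dx+O(\tau^2),\qquad\frac{F_\e(w_{\e,\tau})}\e=\frac{F_\e(w_\e)}\e+\tau L_\e+O(\tau^2),
\]
where
\[
L_\e:=\int_B\frac{W(w_\e)}\e\dv X+\e|\nabla w_\e|^2\big(\dv X-2\nabla d\cdot(\nabla X)\nabla d\big)\,dx.
\]
For $\varphi\in C_c(B)$, the coarea formula and \eqref{psi} give
\[
\int_B\e|\nabla w_\e|^2\varphi\,dx=\int_J\psi(s)\int_{\{d=t_\e(s)\}}\varphi\,d\HH\,ds\to c_W\int_\Sigma\varphi\,d\HH.
\]
The same limit holds for $\e^{-1}W(w_\e)$, which differs from $\e|\nabla w_\e|^2$ by at most $C\sigma$. Hence $L_\e\to2c_WH$ by \eqref{firstvar}.

Since $\int_\Omega w_\e\dv X\,dx\to a-b$, there is $\tau_\e=M_\e/(b-a)+o(\sigma)$ for which $u_\e:=w_{\e,\tau_\e}$ satisfies \eqref{mass}. Then $u_\e\to u_E$ in $L^1(\Omega)$ and
\[
\FF^{(1)}_\e(u_\e)=\e^{-1}F_\e(w_\e)+\lambda M_\e+o(\sigma),
\]
so \eqref{lagr} gives the result. If $q=1$ and $\omega\equiv1$, the only change is that the left side of \eqref{moment} is $O(\e)$.
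\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:q}]
Suppose that $u_\e\to u$ in $L^1(\Omega)$ and that $\FF^{(2)}_{\e,q}(u_\e)$ is bounded above along a sequence $\e\to0^+$. Then $u$ satisfies \eqref{mass}, and $W(u)=0$ a.e.\ by Fatou's lemma. So $u=u_E$ with $|E|=\V_m$. Since
\[
2\int_a^b\sqrt W\,P(\{u_\e\le s\})\,ds\le\FF^{(1)}_\e(u_\e)\le2c_W\I(\V_m)+o(1),
\]
lower semicontinuity of the perimeter shows that $E$ minimizes \eqref{partition}. Thus the $\Gamma$-limit is $\infty$ at all other functions. When $E$ is a minimizer, Theorems \ref{thm:lower} and \ref{thm:upper} give the $\liminf$ and $\limsup$ inequalities at $u_E$.

It remains to treat $q\le1/2$. Let $W$ be symmetric about $\bar s$, let $\Omega=B_1$, and let $m=\bar s|B_1|$. The half-ball $E=B_1\cap\{x_1<0\}$ minimizes \eqref{partition} (see \cite{BS}), and $\cB_q(E)=0$. Let $z$ be the inverse of $s\mapsto\int_{\bar s}^sW^{-1/2}\,dr$ on $[a,b]$, extended by constants. By symmetry $u_\e:=z(x_1/\e)$ satisfies \eqref{mass}. For small $\e$,
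\[
\FF^{(1)}_\e(u_\e)=2P(E)\int_{-1/\e}^{1/\e}W(z(t))(1-\e^2t^2)^{\frac{n-1}2}\,dt\le2c_WP(E)-c\e^2.
\]
So the upper $\Gamma$-limit of $\FF^{(2)}_{\e,q}$ at $u_E$ is negative if $q=1/2$, and is $-\infty$ if $q<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The inequalities \eqref{chain} follow from Theorems \ref{thm:lower} and \ref{thm:upper}. For the examples, let $W(s)=(1-s^2)^2$, $m=0$, and
\[
\Omega:=\{(x,y)\in\R^2:|x|<4,\ 0<y<1+f(|x|)\},\qquad E:=\Omega\cap\{x<0\},
\]
where $f:[0,4]\to[0,1/2]$ is Lipschitz and nondecreasing, with $f(0)=0$.

\textbf{Step 1.} We show that $E$ is a minimizer. For $0<l\le1$ let $R_l:=(-4,4)\times(0,l)$ and
\[
Q_l(G):=\int_{R_l\cap\partial^*G}\big(\nu_1^2+\tfrac14\nu_2^2\big)^{1/2}\,d\mathcal H^1.
\]
We claim that
\begin{equation}\label{slice}
Q_l(G)\ge l\quad\text{if }\min\{|R_l\cap G|,|R_l\setminus G|\}\ge2.
\end{equation}
This is clear if $|D_x\chi_G|(R_l)\ge l$. Otherwise $\chi_G$ is constant, say zero, on a set of horizontal sections of $R_l$ of positive measure. Then almost every vertical section that meets $G$ in positive length contains a jump. So $2\le|R_l\cap G|\le|D_y\chi_G|(R_l)\le2Q_l(G)$, which proves \eqref{slice}.

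Since $|\Omega\setminus R_1|\le4$, every $G$ with $|G|=|\Omega|/2$ satisfies the condition in \eqref{slice} for $l=1$. Hence $P(G)\ge1=P(E)$. As $H_E=0$, we have $\FF^{(2)}(u_E)=0$.

\textbf{Step 2.} Let $u=u_\e\in H^1(\Omega)$ converge to $u_E$ in $L^1(\Omega)$, and let $l\in\{1,1-\e\}$. We claim that
\begin{equation}\label{rect}
\int_{R_l}W(u)+\e^2\big(u_x^2+\tfrac14u_y^2\big)\,dx\,dy\ge2c_W\e l-o(\e^2).
\end{equation}
Take $0<\eta<1$, $k=W-\e\eta\delta$, and $\phi=\chi_{[-1,1]}\sqrt{k^+}$. Then $k^-\le C\eta^2\e^2$. As in Lemma \ref{lem:calib}, the left side of \eqref{rect} divided by $\e$ is at least
\[
2\int_{-1}^1\phi\,Q_l(G_s)\,ds+\eta\int_{R_l}\delta(u)\,dx\,dy-C\eta^2\e.
\]
Let $S:=\{s\in(-1,1):Q_l(G_s)<l\}$. By \eqref{slice} and the first inequality in \eqref{levels}, $\phi\chi_S\to0$ uniformly. For small $\e$ and $s\in S$ we also have $|R_l\cap(G_s\sd G_0)|\ge1$, so $|S|\le\int_{R_l}\delta(u)\,dx\,dy$ by Fubini's theorem. The loss on $S$ is therefore absorbed by the second term. Since $\int_{-1}^1\phi\,ds\ge c_W-C\eta\e$, the displayed expression is at least $2c_Wl-C\eta\e$ for small $\e$. As $\eta$ is arbitrary, \eqref{rect} follows.

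\textbf{Step 3.} Consider a sequence $\e\to0^+$ along which
\begin{equation}\label{corner}
f(\theta\e)/\e\to\theta\quad\text{for every }\theta\in(0,1).
\end{equation}
We claim that $\liminf\FF^{(2)}_\e(u_\e)>0$ along this sequence whenever $u_\e\to u_E$. If not, then along a subsequence $u=u_\e$ satisfies $F_\e(u)\le2c_W\e+o(\e^2)$. Subtracting \eqref{rect} for the two values of $l$, we find
\begin{equation}\label{small}
\int_{\Omega\setminus R_1}W(u)=o(\e^2),\qquad\int_\Omega u_y^2=o(1),\qquad\int_{R_1\setminus R_{1-\e}}u_x^2\le C.
\end{equation}
Choose $y_0\in(1-\e,1)$ with $u(\cdot,y_0)\in H^1(-4,4)$ and $\int_{-4}^4u_x(x,y_0)^2\,dx\le C/\e$. By the second estimate in \eqref{small}, $u(\cdot,y_0)$ converges in $L^1(-4,4)$ to the sign function. So it vanishes at some $x_0\in(-1,1)$. By H\"older's inequality there is $\theta\in(0,1)$, independent of $\e$, such that $|u(x,y_0)|\le1/4$ for $|x-x_0|\le2\theta\e$.

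This range contains an interval $J'$ of length $\theta\e$ on which $|x|\ge\theta\e$. By \eqref{corner}, $J'\times(1,1+\theta\e/2)\subset\Omega\setminus R_1$ for small $\e$. At almost every point of this rectangle,
\[
|u(x,y)-u(x,y_0)|^2\le2\e\int_0^{1+f(|x|)}u_y(x,y')^2\,dy'.
\]
By \eqref{small}, the right side exceeds $1/16$ only for $x$ in a set of measure $o(\e)$. Thus $|u|\le1/2$ on a subset of $\Omega\setminus R_1$ of area at least $\theta^2\e^2/4$. This contradicts the first estimate in \eqref{small} and proves the claim.

\textbf{Step 4.} Recall that in a metric space the infima over sequences that define the lower and upper $\Gamma$-limits are attained.

If $f(t)=\min\{t,1/2\}$, then $\Omega$ is a polygon and \eqref{corner} holds along every sequence. By Step 3 the lower $\Gamma$-limit at $u_E$ is positive, so the first inequality in \eqref{chain} is strict.

Finally, let $r_1:=1/2$, $r_{j+1}:=r_j^8$, and
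\[
f(t):=\Big|[0,t]\cap\bigcup_{j\ge1}[r_j^2,r_j]\Big|.
\]
Condition \eqref{corner} holds along $\e=r_j$, so the upper $\Gamma$-limit at $u_E$ is positive. Along $\e=r_j^4$ we have $f(\sqrt\e)\le r_{j+1}=\e^2$. The functions $u_\e:=\tanh(x/\e)$ satisfy \eqref{mass}, and along this sequence
\[
\FF^{(1)}_\e(u_\e)=2\int_{-4/\e}^{4/\e}\frac{1+f(\e|t|)}{\cosh^4t}\,dt\le2c_W+O(\e^2).
\]
So the lower $\Gamma$-limit at $u_E$ is zero, and the second inequality in \eqref{chain} is strict.
\end{proof}

\end{document}
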